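\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The minimax power of private tests for goodness-of-fit\\ in large frequency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotically exact minimax power, over all differentially private procedures, for testing uniformity of a table with $n$ individuals and $k$ cells against alternatives separated in total variation. We assume only that $k\to\infty$ and $n^2/k\to\infty$. The result covers $(\ep,\delta)$-differential privacy and every other $f$-differential privacy guarantee, at any level. There is a critical level, $\ep+\delta\asymp\max(n^{-1/2},k^{1/2}/n)$. Above it, privacy costs nothing. Below it, the power is an explicit function of an earth mover's distance between Poisson mixtures, and this gives the sharp constants in the known four-term sample complexity. At the critical level, the problem is equivalent to testing the mean of a Gaussian process with $\ell^1$-Lipschitz tests. We solve the latter problem in closed form for sparse tables under any guarantee, for all tables under Gaussian differential privacy, and for dense tables under $\ep$-differential privacy with $\ep\sqrt n\le1$. Under strong privacy we also obtain the exact power for every non-uniform null hypothesis with large expected counts.
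\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{DMNS} prescribes how much randomness must enter the analysis of a confidential frequency table. For a test of goodness-of-fit, the price of this randomness is paid in power. Dolera and Favaro \cite{DF} computed the price for one procedure: the likelihood-ratio test on a table of fixed dimension whose cells are perturbed by truncated Laplace noise. They found that the noise enters only a lower-order term of the error exponent. They then asked which mechanism loses the least power, how the privacy parameters must scale with the sample size for the loss to be of first order, and whether the power of all private tests obeys a bound that some test attains. These questions concern the exact trade-off between confidentiality and power, optimized over all private procedures. We answer them in the minimax sense for tables with many cells.

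\subsection{Our contributions}

Theorem \ref{main} gives the minimax power for the uniform null hypothesis, up to an additive $o(1)$, for every privacy guarantee and every separation. It rests on two facts. First, a minimax test may be taken to depend only on the empirical distribution of the cell counts, and such a test is private exactly when it is a Lipschitz function, in earth mover's distance, thresholded after adding noise. Second, this empirical distribution satisfies a central limit theorem in the same distance, uniformly over all alternatives that are not easily detected. The privacy constraint therefore passes to the Gaussian limit with no loss in the constants.

Theorem \ref{critical} solves the limit problem in three cases and identifies the optimal tests. Each adds noise once, to a single statistic. Under Gaussian DP with parameter $\mu$ the optimal statistic of a dense table undergoes a phase transition (Proposition \ref{dense}). The empirical total variation distance is minimax up to $n\mu^2=4\pi/(4-\pi)$, and beyond this point it is beaten by a statistic with a quadratic centre. Theorem \ref{general} treats non-uniform null hypotheses, and Corollary \ref{cost} gives the exact sample cost of $(\ep,\delta)$-DP.

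\subsection{Related literature}

Private versions of Pearson's test were calibrated in \cite{GLRV,KR}. Following \cite{CDK}, and concurrently with \cite{ADR}, Acharya, Sun and Zhang \cite{ASZ} proved that the sample size needed to detect a total variation distance $\rho$ is of order
\begin{equation}\label{asz}
\frac{k^{1/2}}{\rho^2}+\frac{k^{1/2}}{\rho(\ep+\delta)^{1/2}}+\frac{k^{1/3}}{\rho^{4/3}(\ep+\delta)^{2/3}}+\frac1{\rho(\ep+\delta)}.
\end{equation}
This bound, like those for simple hypotheses \cite{CKMSU} and for smooth densities \cite{Kim}, holds up to unspecified constants. It therefore does not determine the power or single out a test. Exactly optimal private tests are known for binary data \cite{AS,AV}, and efficient ones for one-parameter problems in which privacy is asymptotically free \cite{CPA}. Without privacy, the sharp theory of uniformity testing is developed in \cite{Erm,GP,Kip}. To our knowledge, no exact minimax power has been published for large tables when privacy has a first-order cost.

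Several ingredients come from earlier work. The representation of private tests through canonical noise, and a single-crossing argument, are from \cite{AS,AV}. Lower bounds through transport appear in \cite{ASZ,CKMSU}, and the earth mover's geometry of unlabelled tables in \cite{Sur}. The random-sign prior is from \cite{Pan}, and the reduction to two-valued alternatives is from \cite{DGPP}. Our central limit theorem is a triangular, Multinomial analogue of that in \cite{BGM}, and its proof uses a conditioning device of Le Cam as in \cite{Mor}.

\subsection{Organization of the paper}

Section \ref{s2} sets out the privacy framework. Section \ref{s3} contains the results for the uniform null hypothesis. Section \ref{s4} treats other null hypotheses and the sample cost, and Section \ref{s5} lists what remains open. The proofs are in Appendices \ref{appA} and \ref{appB}.

\section{The curator framework for private tests}\label{s2}

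The curator holds a table $(N_1,\dots,N_k)$ with the Multinomial$(n,p)$ distribution. The size $n$ is public, and two tables are neighbours if they differ by moving one individual to another cell. A test is a function $\psi$ from tables to $[0,1]$, giving the probability of rejection. Any mechanism followed by any decision rule defines such a function, so optimizing over $\psi$ also optimizes over mechanisms.

\begin{definition}[\cite{DRS,AV}]
Let $f$ be a symmetric, nontrivial trade-off function, and let $T=1-f$, which is concave and nondecreasing. A test is private ($f$-DP) if $\psi(x')\le T(\psi(x))$ for all neighbours $x,x'$.
\end{definition}

The choice $T(u)=\min\{1,e^\ep u+\delta,1-e^{-\ep}(1-u-\delta)\}$ gives $(\ep,\delta)$-DP. The choice $T(u)=\Phi(\Phi^{-1}(u)+\mu)$ gives Gaussian DP ($\mu$-GDP). Here $\Phi$ and $\varphi$ are the distribution function and the density of a standard Normal variable $\xi$.

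\begin{theorem}[\cite{AV}]
There is a continuous distribution function $F$, symmetric about zero and strictly increasing where $0<F<1$, such that $F(x+1)=T(F(x))$ whenever $F(x)>0$.
\end{theorem}

Let $L\sim F$ be independent of the data. Under $\mu$-GDP we take $L=\xi/\mu$. Under $(\ep,\delta)$-DP, $L$ is a truncation of the sum of a discrete Laplace and a uniform variable \cite{AS}. Putting $g=F^{-1}\circ\psi$ shows that, apart from the constants $0$ and $1$, the private tests are exactly the functions $F\circ g$ with $|g(x)-g(x')|\le1$ for neighbours. Such a test rejects when $g+L>0$.

We measure the privacy level by $c=\max_u\{T(u)-u\}$. Thus $c\asymp\ep+\delta$ and $c\asymp\mu$ when these parameters are bounded. Concavity of $T$ gives
\begin{equation}\label{F}
c\min\{F(x),1-F(x)\}\le F(x+1)-F(x)\le c,
\end{equation}
so $L$ is of order $1/c$.

We test $p=p_0$ against $H_1=\{p:\frac12\|p-p_0\|_1\ge\rho\}$, which is assumed nonempty. For a fixed $\alpha\in(0,1)$, the minimax power is
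\[
\beta^*=\sup\Big\{\inf_{p\in H_1}\E_p\psi:\ \psi\text{ private},\ \E_{p_0}\psi\le\alpha\Big\}.
\]
All of $k,\rho,p_0,f$ may vary with $n$. Private tests are \emph{asymptotically minimax} if their size is at most $\alpha+o(1)$ and their least power is at least $\beta^*-o(1)$. We write $z_\alpha=\Phi^{-1}(1-\alpha)$.

\section{The minimax power for the uniform null hypothesis}\label{s3}

In this section $p_0$ is uniform, $k\to\infty$ and $n^2/k\to\infty$. Put
\[
\lambda=\frac nk,\qquad\lambda_i=np_i,\qquad s=\sqrt{n\min(1,\lambda)},\qquad a=\frac{2\sqrt2\,n\rho^2}{\sqrt k}.
\]
For $j\ge0$ let $P_j(\theta)=\Pr[\Poi(\theta)=j]$ and $Q_j(\theta)=\Pr[\Poi(\theta)>j]$. The letter $N$ denotes a $\Poi(\lambda)$ variable.

\subsection{The three regimes}

The \emph{profile} of the table is the sequence $G$ with $G_j=\#\{i:N_i>j\}$. Let
\[
\Gamma=kQ(\lambda),\qquad m_p=\sum_{i=1}^k\{Q(\lambda_i)-Q(\lambda)\}.
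\]
Both $G-\Gamma$ and $m_p$ lie in the space $\X=\{x\in\ell^1:\sum_jx_j=0\}$, to which we give the norm $\|x\|=\frac12\sum_j|x_j|$. Thus $\|m_p\|$ is $k/2$ times the earth mover's distance between $\Poi(\lambda)$ and the mixture $k^{-1}\sum_i\Poi(\lambda_i)$. Define
\[
W=\min_{p\in H_1}\|m_p\|.
\]
By Lemma \ref{mean}, the minimum is attained when, for some $l$, exactly $l$ of the $\lambda_i$ equal $\lambda+n\rho/l$ and the others equal $\lambda-n\rho/(k-l)$. The same lemma gives
\begin{equation}\label{Wloc}
W\sim2k\lambda^2\rho^2\max_jP_j(\lambda)\qquad\text{if }\rho\le\tfrac12\text{ and }\rho\min(\lambda,\sqrt\lambda)\to0.
\end{equation}
Finally, let $Z$ be the centred Gaussian element of $\X$ with $\Cov(Z_j,Z_l)=k(Q_{j\vee l}-Q_jQ_l-\lambda P_jP_l)$, all evaluated at $\lambda$. Define
\[
\Pi=\sup\Big\{\inf_{p\in H_1}\E F(g(Z+m_p)):\ g\text{ is $1$-Lipschitz on }\X,\ \E F(g(Z))\le\alpha\Big\}.
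\]

\begin{theorem}\label{main}
For any sequence of privacy guarantees and separations, the following hold.
\begin{itemize}
\item[i)] If $cs\to0$, then $\beta^*=F(F^{-1}(\alpha)+W)+o(1)$. The test that rejects when $\|G-\Gamma\|+L>F^{-1}(1-\alpha)$ is asymptotically minimax.
\item[ii)] If $cs\asymp1$, then $\beta^*=\Pi+o(1)$.
\item[iii)] If $cs\to\infty$, then $\beta^*=\Phi(a-z_\alpha)+o(1)$. This is also the minimax power without privacy.
\end{itemize}
\end{theorem}

See Appendix \ref{appA} for the proof. Every sequence has a subsequence in one of the three regimes, which we call strong, critical and weak. The test in i) does not depend on $\rho$. For $n\ge k$, privacy is free as soon as $\ep+\delta\gg n^{-1/2}$, whatever the dimension. By comparison, Laplace noise added to each cell is small relative to the sampling error of that cell only if $\ep\gg(k/n)^{1/2}$.

\subsection{The critical regime}

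Call $u:\{0,1,\dots\}\to\mathbb R$ \emph{admissible} if its increments $u(j+1)-u(j)$ lie in an interval of length one. The \emph{additive test} based on $u$ rejects for large values of $\sum_iu(N_i)+L$, and it is private. Let $H(j)=(j-\lambda)^2-j$ and $V(u)=\min_b\Var[u(N)-bN]$, and define
\begin{equation}\label{eff}
\cE=\max_{u\text{ admissible}}\frac{\E[u(N)H(N)]}{\lambda\sqrt{2\{V(u)+1/(k\mu^2)\}}}\in(0,1).
\end{equation}

\begin{theorem}\label{critical}
Suppose that $cs\asymp1$.
\begin{itemize}
\item[i)] Under any privacy guarantee, if $\lambda\to0$, the additive test with $u(j)=(j-1)_+$ is asymptotically minimax. Moreover $\beta^*=\Pr[L+s(\xi+a)/\sqrt2>t]+o(1)$, where $\Pr[L+s\xi/\sqrt2>t]=\alpha$.
\item[ii)] Under $\mu$-GDP, for any $\lambda$, we have $\beta^*=\Phi(a\cE-z_\alpha)+o(1)$. A maximizer in \eqref{eff} is convex, and consists of a linear, a quadratic (possibly empty) and a linear piece. Its additive test is asymptotically minimax.
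\item[iii)] Under $(\ep,0)$-DP, if $\lambda\to\infty$ and $\ep\sqrt n\le1$, the additive test with $u(j)=\frac12|j-\lambda|$ is asymptotically minimax. Moreover $\beta^*=\Pr[L+\sigma\xi+b>t]+o(1)$, where $\Pr[L+\sigma\xi>t]=\alpha$ and
\[
\sigma^2=\frac{\pi-2}{4\pi}\,n,\qquad b=\frac{2n^{3/2}\rho^2}{\sqrt{2\pi k}}.
\]
\end{itemize}
In i) and iii), $\xi$ and $L$ are independent.
\end{theorem}

Since $a$ is proportional to $n$, the number $\cE$ is the efficiency of the best private test relative to the best non-private one. It has a closed form for dense tables.

\begin{proposition}\label{dense}
Let $\lambda\to\infty$ and $n\mu^2\to x\in(0,\infty)$, and put $x_0=4\pi/(4-\pi)$. If $x\le x_0$, then
\[
\cE^2\to\frac1{\pi-2+4\pi/x},
\]
and $u(j)=\frac12|j-\lambda|$ attains \eqref{eff} in the limit. If $x>x_0$, this $u$ is strictly suboptimal in the limit. In that case, with $M_r=\E(\xi-t)_+^r$, there is $t>0$ such that
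\[
x=\frac{2(M_2+2tM_1)}{M_1M_3-M_2^2},\qquad\cE^2\to2\Phi(t)-1+\varphi(t)\frac{M_2}{M_1}.
\]
An optimal $u$ is then quadratic for $|j-\lambda|\le t\sqrt\lambda$ and linear outside this interval.
\end{proposition}

See Appendix \ref{appA} for both proofs. The transition occurs exactly at $\cE^2=1/2$. Beyond it, the optimal $u$ resembles the Huber statistic of \cite{GP}, except that its slope jumps at the two knots.

\section{Other null hypotheses, and the sample cost of privacy}\label{s4}

Under strong privacy, symmetry of the null hypothesis is not needed. In the next theorem $k$ may be fixed or may grow.

\begin{theorem}\label{general}
Let $p_0$ be arbitrary with $\min_inp_{0,i}\to\infty$, and suppose that $c\sqrt n\to0$. Put $A=\sum_i\sqrt{np_{0,i}}$ and $D(y)=\E|\xi+y|-\E|\xi|$. Then
\[
\beta^*=F(F^{-1}(\alpha)+W_0)+o(1),\qquad W_0=\frac A2D\Big(\frac{2n\rho}A\Big).
\]
An asymptotically minimax test adds $L$ to $\frac12\sum_i|N_i-np_{0,i}|$, after the small linear correction and rescaling given in Appendix \ref{appB}.
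\end{theorem}

See Appendix \ref{appB} for the proof. The null hypothesis enters only through the effective dimension $(\sum_i\sqrt{p_{0,i}})^2$. We can now give the constants in \eqref{asz}.

\begin{corollary}\label{cost}
In the setting of Section \ref{s3}, consider $(\ep,\delta)$-DP and fix $\beta\in(\alpha,1)$. Let
\[
\Lambda=\int_\alpha^\beta\frac{du}{\ep\min(u,1-u)+\delta}.
\]
In each of the following regimes, $\beta^*\to\beta$ if and only if $n$ is asymptotic to the stated value:
\[
\begin{array}{ll}
cs\to\infty:&(z_\alpha+\Phi^{-1}(\beta))\,k^{1/2}/(2\sqrt2\rho^2);\\[3pt]
cs\to0,\ \lambda\to0,\ \rho\le\frac12:&(k\Lambda/2)^{1/2}/\rho;\\[3pt]
cs\to0,\ \lambda\to\infty,\ \lambda\rho^2\to0:\quad&(\pi k/2)^{1/3}\Lambda^{2/3}/\rho^{4/3};\\[3pt]
cs\to0,\ \lambda\rho^2\to\infty:&\Lambda/\rho.
\end{array}
\]
\end{corollary}

The first line is Theorem \ref{main} iii). In the other three, $c\to0$ and $T(u)-u\sim\ep\min(u,1-u)+\delta$ uniformly on $[\alpha,\beta]$, so $F^{-1}(\beta)-F^{-1}(\alpha)\sim\Lambda$. It remains to solve $W\sim\Lambda$ using \eqref{Wloc}, or $W_0\sim\Lambda$ using $D(y)\sim y$ as $y\to\infty$.

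\section{Discussion}\label{s5}

For the uniform null hypothesis, Theorem \ref{main} gives a bound on the power of all private tests, shows that it is attained, and locates the privacy level at which the loss becomes of first order. Some questions remain open. For tables that are not sparse, we have evaluated $\Pi$ only in the cases of Theorem \ref{critical} ii) and iii), and we do not know whether additive tests are optimal otherwise. For non-uniform null hypotheses, we have treated only strong privacy and large expected counts. Our criterion is minimax power at a fixed level, so the question of Bahadur efficiency raised in \cite{DF} is a separate one. Finally, our curator knows the null hypothesis, and the best power attainable from a release made without that knowledge is a different problem.

\appendix
\section{Proofs for the uniform null hypothesis}\label{appA}

We pass to subsequences freely, and we prove statements that are uniform in $p$ along arbitrary sequences. Constants $C$ do not depend on $n,k,p$. We write $\e_j$ for the unit sequences, $\osc(w)=\sup w-\inf w$, and $\omega=\max(1,\sqrt\lambda)$. Then $s=\sqrt k\lambda/\omega$ and $s/\omega\to\infty$.

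\subsection{Preparatory steps}

For $x\in\X$ we have $\|x\|=\max\{\ip wx:\osc(w)\le1\}$ and $\frac12\sum_{j\ge1}|x_j|\le\|x\|\le\sum_{j\ge1}|x_j|$. If $u(0)=0$ and $u$ has increments $w$, then $\sum_iu(N_i)=\ip wG$.

Derivatives in $\theta$ satisfy $Q'=P$ and $Q_j''=P_{j-1}-P_j$. At $\theta=\lambda$ we have $\lambda^2P_j''=P_jH(j)$, and $\E H(N)^2=2\lambda^2$. Hence
\begin{equation}\label{der}
\|Q''(\theta)\|=\max_jP_j(\theta)\asymp(1+\theta)^{-1/2},\qquad\|Q'''(\theta)\|\le C/(1+\theta).
\end{equation}
Put $q_j=(1+|j-\lambda|/\omega)^2$. For every value of $\lambda$,
\begin{equation}\label{tail}
Q_j(\lambda)\{1-Q_j(\lambda)\}\le C\min(1,\lambda)^2q_j^{-2},\qquad j\ge1.
\end{equation}
This follows from the fourth moment if $\lambda\ge1$, and from $Q_j\le\lambda^{j+1}/(j+1)!$ otherwise.

When $c\to0$, \eqref{F} has three consequences. A shift of size $o(1/c)$ changes $F$ by $o(1)$. The bound $F(x_n)\le\alpha+o(1)$ implies $x_n\le F^{-1}(\alpha)+o(1/c)$. The variables $cL$ are tight.

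\begin{lemma}\label{sym}
The function $\alpha\mapsto\beta^*(\alpha)$ is concave and nondecreasing. The supremum defining it may be restricted to the tests $F(g(G-\Gamma))$ with $g$ $1$-Lipschitz on $\X$, and all these tests are private.
\end{lemma}

\begin{proof}
Since $T$ is concave, the private tests form a convex set containing the constants. This gives the first claim. It also lets us average a test over permutations of the cells, which preserves its size and does not reduce its least power. A symmetric test is a function of $G$.

Moving one individual changes $G$ by some $\e_l-\e_j$, of norm at most one. Conversely, for two tables, $2\|G-G'\|$ is the $\ell^1$ distance between their sorted counts, since both quantities count the boxes in the symmetric difference of two Young diagrams. The sorted tables are therefore joined by $\|G-G'\|$ moves. Thus $F^{-1}\circ\psi$ is $1$-Lipschitz in $G-\Gamma$, and McShane's theorem extends it to $\X$.
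\end{proof}

Concavity shows that changing the level by $\eta$ changes $\beta^*$ by $O(\eta)$, uniformly in $n$. We use this without further mention.

Let $d_i=\lambda_i-\lambda$, $\Psi(p)=\sum_i\min(d_i^2/\omega,|d_i|)$ and $h=2k\lambda^2\rho^2Q''(\lambda)$. By \eqref{der}, $\|h\|\asymp as$.

\begin{lemma}\label{mean}
Let $w$ be nondecreasing with $\osc(w)\le1$.
\begin{itemize}
\item[i)] We have $\|m_p\|\asymp\Psi(p)$. If $\ip w{Q''(\lambda)}\ge\kappa/\omega$ with $\kappa>0$, then $\ip w{m_p}\ge\Psi(p)/C_\kappa$.
\item[ii)] The minimum $W$ is attained at a two-valued $p$ at total variation distance exactly $\rho$ from $p_0$.
\item[iii)] Suppose $\rho\le\frac12$ and $\lambda\rho/\omega\to0$. Then some $p^*\in H_1$ satisfies $\|m_{p^*}-h\|=o(\|h\|)$. Moreover $\ip w{m_p}\ge\ip wh-o(\|h\|)$, uniformly in $w$ and $p\in H_1$. In particular \eqref{Wloc} holds.
\end{itemize}
\end{lemma}

\begin{proof}
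Put $R(d)=Q(\lambda+d)-Q(\lambda)-dP(\lambda)$. Since $\sum_id_i=0$, we have $m_p=\sum_iR(d_i)$. The function $B=\ip wR$ is convex with $B(0)=B'(0)=0$, because $B''(d)=\sum_j(w_{j+1}-w_j)P_j(\lambda+d)$. By \eqref{der}, $|B'''|\le C/\omega^2$ for $|d|\le\omega/2$.

i) We have $\|R(d)\|\le|d|$ for all $d$, and $\|R(d)\|\le Cd^2/\omega$ for $|d|\le\omega/2$. Thus $\|m_p\|\le C\Psi(p)$. If $B''(0)\ge\kappa/\omega$, then $B''\ge\kappa/(2\omega)$ for $|d|\le\omega/C_\kappa$. Convexity then gives the lower bound on $\ip w{m_p}$. The choice $w_j=\one\{j>\lfloor\lambda\rfloor\}$ yields $\|m_p\|\ge\Psi(p)/C$.

ii) The ratio $k^{-1}\sum_iP_j(\lambda_i)/P_j(\lambda)$ is convex in $j$. The difference of the two probability mass functions therefore has signs $+,-,+$, and the difference $m_p$ of their tails has signs $-,+$. Hence
\begin{equation}\label{cross}
\|m_p\|=\max_l\sum_i\{\E(\Poi(\lambda_i)-l)_+-\E(N-l)_+\},
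\end{equation}
which is a symmetric convex function of $p$. Average $p$ over the cells with $p_i>1/k$, and separately over the other cells. This preserves the distance to $p_0$ and does not increase $\|m_p\|$. Shrinking towards $p_0$ does not increase it either.

iii) Let $\bar d=2\lambda\rho$, so that $h=\frac12k\bar d^2Q''(\lambda)$ and $\|h\|\asymp k\bar d^2/\omega$. For $p^*$, take the two-valued vector of Section \ref{s3} with $l=\lfloor k/2\rfloor$. Then $|d_i|=\bar d\{1+O(1/k)\}$, and Taylor's formula gives the first claim. For the second, bound $B$ below by its tangents at $\pm\bar d$:
\[
B(d)\ge\{B''(0)\bar d-C\bar d^2/\omega^2\}|d|-\tfrac12B''(0)\bar d^2-C\bar d^3/\omega^2.
\]
If the coefficient of $|d|$ is nonnegative, sum over $i$ and use $\sum_i|d_i|\ge k\bar d$. Otherwise use $B\ge0$. In both cases $\ip w{m_p}\ge\ip wh-Ck\bar d^3/\omega^2$. Finally, $Q''$ has signs $-,+$, so $\|h\|=\ip wh$ for a nondecreasing $w$ with $\osc(w)=1$.
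\end{proof}

\begin{lemma}\label{fluct}
Let $v=\sum_i\lambda_i\min(1,\lambda_i)$. For all $p$, and all $1$-Lipschitz $g$ on $\X$,
\[
v\le C(s^2+\|m_p\|),\qquad\Var_p\,g(G-\Gamma)\le v,\qquad\|\E_pG-\Gamma-m_p\|\le C\sqrt v.
\]
If $p$ takes at most two values, then also $\E_p\|G-\Gamma-m_p\|\le C\sqrt v$.
\end{lemma}

\begin{proof}
If $\lambda\ge1$, then $v\le n=s^2$. If $\lambda<1$, then
\[
v\le C\sum_i(\lambda_i-1+e^{-\lambda_i})\le C(k\lambda^2/2+\|m_p\|).
\]
Resampling one individual changes $G$ only if the old or the new cell is occupied by another individual. This has probability at most $2v/n$, so the Efron--Stein inequality gives the variance bound.

Let $\tilde G$ be the profile of the first $\nu\sim\Poi(n)$ individuals of an infinite sample, and put $Y=\tilde G-(\nu-n)\e_0-\Gamma$. Then $\E Y=m_p$. The $t$-th individual adds $\e_0$ to the profile unless its cell is already occupied, which has probability at most $\max(1,t/n)v/n$. Therefore
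\[
\E\|Y-(G-\Gamma)\|\le\E[|\nu-n|\max(1,\nu/n)]\,v/n\le C\sqrt v,
\]
which proves the third bound. The counts underlying $\tilde G$ are independent. For a two-valued $p$, apply \eqref{tail} to each of the two groups of cells to get $\E\|Y-m_p\|\le\sum_{j\ge1}(\Var\tilde G_j)^{1/2}\le C\sqrt v$.
\end{proof}

By Jensen's and Chebyshev's inequalities, it follows that, uniformly in $p$,
\begin{equation}\label{far}
\E_{p_0}\|G-\Gamma\|\le Cs,\qquad\|G-\Gamma\|\ge\|m_p\|-O_P\big(s+\|m_p\|^{1/2}\big).
\end{equation}

\begin{lemma}\label{clt}
We have $\E\|Z\|\le Cs$. If $\|m_p\|=O(s)$, then under $p$ the laws of $(G-\Gamma-m_p)/s$ and $Z/s$ are at distance $o(1)$ in the bounded Lipschitz metric of $\X$.
\end{lemma}

\begin{proof}
Define $r(x)\in\X$ by $r_j(x)=\one\{x>j\}-Q_j(\lambda)-(x-\lambda)P_j(\lambda)$. Since $\sum_iN_i=n$, we have $G-\Gamma=\sum_ir(N_i)$. Also $\|r(x+1)-r(x)\|\le1$. The variable $r_j(N)$ is the residual of $\one\{N>j\}$ after regression on $N$, and $Z$ has covariance $k\,\Cov\,r(N)$.

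We use the Hilbert norm $|x|^2=\omega\sum_{j\ge1}q_jx_j^2$, which satisfies $\|x\|\le C|x|$ by Cauchy--Schwarz. By \eqref{tail}, $\E|r(N)|^2\le Cs^2/k$. This shows that $Z$ is well defined and that $\E\|Z\|\le Cs$.

\emph{Step 1: identically distributed Poisson counts.} Let the $N_i'$ be independent copies of $N$, and let $I$ be a set of cells with $|I|/k\to\kappa>0$. We claim that
\[
\Big(\sum_{i\in I}r(N_i')/s,\ \sum_{i\in I}(N_i'-\lambda)/\sqrt n\Big)
\]
is at distance $o(1)$ from $\sqrt\kappa\,(Z/s,\xi)$, with $\xi$ independent of $Z$.

Fix $\eta\in(0,1)$. Divide $\{j\ge1:|j-\lambda|\le\omega/\eta\}$ into at most $C/\eta^2$ consecutive blocks of length at most $\lceil\eta\omega\rceil$. Let $\mathcal P:\X\to\X$ average the coordinates within each block and set the other coordinates $j\ge1$ to zero. By \eqref{tail}, the coordinates outside the blocks contribute at most $C\eta s^2/k$ to $\E|r(N)-\mathcal Pr(N)|^2$. For $j,l$ in a block $J$, we have $\Var[r_j(N)-r_l(N)]\le\Pr[N\in J]$. Blocks of length greater than one occur only if $\omega>1/\eta$, and they contribute at most $C\eta\omega^2\E q_N\le C\eta s^2/k$. So applying $\mathcal P$ changes both $\sum_Ir(N_i')/s$ and $Z/s$ by at most $C\sqrt\eta$ in expected norm.

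It remains to treat the boundedly many block sums, each of which is at most $2\|r(N)\|$ in absolute value. If $\lambda\ge1$, the Lipschitz property gives $\E\|r(N)\|^3\le C\lambda^{3/2}$. If $\lambda<1$, then $\|r(0)\|\le C\lambda^2$, $\|r(1)\|\le C\lambda$ and $\|r(x)\|\le Cx$ for $x\ge2$, so $\E\|r(N)\|^3\le C\lambda^2$. Hence $k\,\E\|r(N)\|^3/s^3\le C\omega/s\to0$. Likewise $k\,\E|N-\lambda|^3/n^{3/2}\to0$. As $r(N)$ and $N$ are uncorrelated, Lyapunov's theorem proves the claim on letting $\eta\to0$.

\emph{Step 2: Poisson counts under $p$.} By Lemma \ref{mean}, $\Psi(p)=O(s)$. Hence
\[
\sum_i|d_i|\le C(\sqrt{k\omega s}+s)=o(n).
\]
Couple $\tilde N_i\sim\Poi(\lambda_i)$ with $N_i'$, independently over $i$, so that the larger variable is the smaller one plus a $\Poi(|d_i|)$ variable. The two centred totals over $I$ then differ by $o_P(\sqrt n)$. Let $Y_i$ be $r(\tilde N_i)-r(N_i')$ minus its mean. We show that $\E\|\sum_IY_i\|=o(s)$ for any $I$.

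Fix $K\ge1$. If $|d_i|>K\omega$, the Lipschitz property gives $\E\|Y_i\|\le C(\sqrt\lambda+\sqrt{\lambda_i})\le C|d_i|/\sqrt K$. Such cells contribute at most $Cs/\sqrt K$ in total. If $|d_i|\le K\omega$, we use
\[
\Var\,Y_{i,j}\le2\Big|\int_\lambda^{\lambda_i}P_j(\theta)\,d\theta\Big|+2P_j(\lambda)|d_i|,
\]
together with $\sum_{j\ge1}q_jP_j(\theta)\le C_K\min(1,\theta)$ for $|\theta-\lambda|\le K\omega$. This gives $\E|Y_i|^2\le C_K\,\omega|d_i|\min(1,\lambda+|d_i|)$. The sum over these cells is at most $C_Ks^2k^{-1/4}$ if $\lambda\ge1$, and at most $C_Ks^{3/2}$ if $\lambda<1$. Both bounds are $o(s^2)$. Now let $K\to\infty$.

\emph{Step 3: Multinomial counts.} Put $S_I=\sum_I\{r(N_i)-\E r(\tilde N_i)\}$, so that $S_I+S_{I^c}=G-\Gamma-m_p$. Fix $\tau\in(0,\frac12)$ and take $|I|/k\to1-\tau$. By Step 2, $p(I)\to1-\tau$. The law of $(N_i)_{i\in I}$ has the following density with respect to that of $(\tilde N_i)_{i\in I}$:
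\[
\frac{\Pr[\Poi(np(I^c))=n-\sum_IN_i]}{\Pr[\Poi(n)=n]}=\tau^{-1/2}e^{-y^2/(2\tau)}+o(1),\qquad y=\frac{\sum_I(N_i-\lambda_i)}{\sqrt n}.
\]
The error is uniform by the local limit theorem. Under the Poisson law, Steps 1 and 2 show that $y$ is asymptotically $\sqrt{1-\tau}\,\xi$ and independent of $S_I/s$. The main term above is bounded and Lipschitz in $y$, and has mean one under this Normal law. So under the Multinomial law $S_I/s$ is still at distance $o(1)$ from $\sqrt{1-\tau}\,Z/s$.

The corresponding density for $I^c$ is eventually at most $2$. Hence $\E\|S_{I^c}\|\le C\sqrt\tau s+o(s)$. Let $\tau\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} i) and ii)}

i) Here $c\to0$ and $s=o(1/c)$. By \eqref{far}, the stated test has size $\alpha+o(1)$. Fix $K$ and let $p\in H_1$. If $\|m_p\|\le2K/c$, then \eqref{far} gives $\|G-\Gamma\|\ge W-o_P(1/c)$. Otherwise $\|G-\Gamma\|\ge K/c$ with probability tending to one. The power is thus at least $F(F^{-1}(\alpha)+\min(W,K/c))-o(1)$. Letting $K\to\infty$ gives the lower bound.

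For the converse we may assume that $cW$ is bounded. Take a two-valued $p\in H_1$ with $\|m_p\|=W$. By Lemma \ref{fluct}, a test $F(g(G-\Gamma))$ has size $F(g(0))+o(1)$, and its power at $p$ is $F(g(m_p))+o(1)$. The level constraint gives $g(0)\le F^{-1}(\alpha)+o(1/c)$, and $g(m_p)\le g(0)+W$.

ii) By Lemma \ref{sym}, $\beta^*$ and $\Pi$ are defined by the same optimization over $g$. The observation is $G-\Gamma$ in one model and $Z+m_p$ in the other, and \eqref{far} holds in both. Fix $\eta>0$. Given $g$, put
\[
g_K(x)=\max\{g(x),\|x\|-Ks\},
\]
which is again $1$-Lipschitz. Since $L=O_P(s)$, for large $K$ the passage from $g$ to $g_K$ raises the size by at most $\eta$. It does not lower the power. For $K'$ large enough, $g_K$ has power at least $1-\eta$ in both models whenever $\|m_p\|>K's$.

By \eqref{F}, $F\circ g_K$ has modulus of continuity at most $c(\|x-y\|+1)$. It is therefore within $c=o(1)$ of a bounded $c$-Lipschitz function. As $cs$ is bounded, Lemma \ref{clt} shows that its expectations in the two models differ by $o(1)$, uniformly in $g$ and in $\|m_p\|\le K's$. Hence, for large $n$,
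\[
\beta^*(\alpha-2\eta)-2\eta\le\Pi(\alpha)\le\beta^*(\alpha+2\eta)+2\eta.
\]
Concavity of $\beta^*$ completes the proof. \qed

\subsection{Proof of Theorem \ref{critical}}

Suppose first that $a$ is bounded. Then $\rho\to0$ and $\lambda\rho/\omega\to0$, so Lemma \ref{mean} iii) applies with $\|h\|=O(s)$.

Let $w$ be nondecreasing, with $\osc(w)\le1$ and $\ip w{Q''(\lambda)}\ge1/(C\omega)$. Choose $t$ with $\Pr[\ip wZ+L>t]=\alpha$. The test that rejects when $\ip w{G-\Gamma}+L>t$ has size $\alpha+o(1)$, and its least power is at least
\begin{equation}\label{add}
\Pr[\ip w{Z+h}+L>t]-o(1).
\end{equation}
Indeed, for $\|m_p\|\le Ks$ this follows from Lemma \ref{clt} and Lemma \ref{mean} iii). For $\|m_p\|>Ks$, Lemma \ref{mean} i) and Lemma \ref{fluct} show that the power is close to one when $K$ is large.

The least power of this test is nondecreasing in $\rho$, and \eqref{add} tends to one as $a\to\infty$. So it suffices to treat bounded $a$. By Theorem \ref{main} ii), applied with the alternative $p^*$, it remains in each case to choose $w$ and to show that \eqref{add} is, up to $o(1)$, an upper bound on
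\begin{equation}\label{goal}
\E F(g(Z+h))\qquad\text{for every $1$-Lipschitz $g$ with }\E F(g(Z))\le\alpha.
\end{equation}

i) Take $w_j=\one\{j\ge1\}$, and let $\e=\e_1-\e_0$, which has norm one. As $\lambda\to0$,
\[
\Var Z_1\sim s^2/2,\qquad\E\|Z-Z_1\e\|\le C\sqrt{k\lambda^3}=o(s),\qquad\|h-as\,\e/\sqrt2\|=o(s).
\]
Up to $o(1)$ in size and power, the test is thus $F(g(y\e))$ in the Normal shift model $y=s\xi/\sqrt2$ against $y=s(\xi+a)/\sqrt2$. Choose $t'$ so that $F(y-t')$ has the same size. Since $g(y\e)-y$ is nonincreasing, $F(g(y\e))-F(y-t')$ changes sign at most once, from $+$ to $-$. The likelihood ratio is increasing in $y$, so $F(y-t')$ is at least as powerful. The likelihood ratio also has a bounded second moment, so an excess of $o(1)$ in size gains only $o(1)$ in power.

ii) The maximum in \eqref{eff} exists. Indeed, the increments may be taken in the compact set $[0,1]^{\mathbb N}$, on which the ratio is continuous by dominated convergence.

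We first bound $\cE$ from below. The function $H/2$ has increments $j-\lambda$. Let $u_R$ have these increments clipped to $[-R\omega,R\omega]$, with $R>3$. The Poisson Poincar\'e inequality gives
\[
\Var[u_R(N)-H(N)/2]\le\lambda\,\E(N-\lambda)^4/(R\omega)^2\le4\lambda^2/R^2.
\]
Using $u_R/(2R\omega)$ in \eqref{eff}, we obtain
\begin{equation}\label{efflow}
\cE\ge\frac{1-3/R}{\{(1+3/R)^2+8R^2/(\mu s)^2\}^{1/2}}.
\end{equation}

Now let $u$ be a maximizer, normalized to be orthogonal to the affine functions of $N$. Let $w$ be its increments, and write $V=V(u)$. Put
\[
\gamma=\frac{V+1/(k\mu^2)}{\E[uH]},\qquad\zeta=\gamma H-u,\qquad S_j=\E[\zeta(N)\one\{N>j\}].
\]
Then $S\in\X$. The first-order condition says that $\ip{w'-w}S\le0$ whenever $\osc(w')\le1$. Hence
\[
\|S\|=\ip wS=\gamma\,\E[uH]-V=1/(k\mu^2).
\]
Moreover, $w_j=\sup w$ where $S_j>0$, and $w_j=\inf w$ where $S_j<0$.

\emph{Shape of $u$.} With $S_{-1}=0$, we have $P_j\zeta(j)=S_{j-1}-S_j$. The increment of $\zeta$ at $j$ is $2\gamma(j-\lambda)-w_j$. Suppose that $[i,l]$ is a finite maximal interval on which $S>0$. Then $\zeta(i)<0<\zeta(l+1)$, so $\zeta$ has a positive increment at some $j\in[i,l]$. Since $w_j=\sup w$, all later increments are positive too. Then $\zeta>0$ from $l+1$ onwards, and $S_{l+1}>0$, a contradiction.

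Similarly, a maximal interval $[i,l]$ with $S<0$ and $i>0$ gives $\zeta(i)>0>\zeta(l+1)$. This forces $\zeta>0$ on $[0,i]$ and $S_{i-1}<0$, again a contradiction. Since $S$ is nonzero and sums to zero, it follows that $\{S<0\}=[0,j_-)$ and $\{S>0\}=[j_+,\infty)$ with $0<j_-\le j_+$.

If $j_-<j_+$, then $\zeta$ vanishes strictly between $j_-$ and $j_+$ and is negative at both ends. So $u=\gamma H-\zeta$ is convex on $[j_-,j_+]$. Outside this interval the slope of $u$ is $\inf w$ on the left and $\sup w$ on the right. Thus $u$ is convex and has the stated form.

\emph{Power.} We have $\ip w{Q''(\lambda)}=\E[uH]/\lambda^2\ge\cE/(\omega\mu s)$, which is at least $1/(C\omega)$ by \eqref{efflow}. Also $\Var\ip wZ=kV$ and $\ip wh=a\cE\,(kV+\mu^{-2})^{1/2}$. So \eqref{add} equals $\Phi(a\cE-z_\alpha)-o(1)$.

For the converse, note that $h_j=2k\rho^2\E[H(N)\one\{N>j\}]$. With $\theta=2\rho^2/\gamma$, this gives
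\[
h=\theta kS+h',\qquad h'=\theta\,\Cov(Z,\ip wZ),\qquad\|\theta kS\|=\theta/\mu^2.
\]
Let $\xi$ be independent of $Z$. The Lipschitz property gives
\[
\E\Phi(\mu g(Z+h))\le\Pr[\xi+\theta/\mu+\mu g(Z+h')>0].
\]
The pair $(Z+h',\xi+\theta/\mu)$ is a Gaussian shift of $(Z,\xi)$, of Cameron--Martin length $\theta(kV+\mu^{-2})^{1/2}=a\cE$. By the Neyman--Pearson lemma, the last probability is at most $\Phi(a\cE-z_\alpha)$.

iii) Let $w$ be the increments of $\frac12|j-\lambda|$. Then $\Var\ip wZ\sim\sigma^2$ and $\ip wh\sim b$, and we now use $\sigma^2$ and $b$ for these exact values. The recursion for $F$ gives $F(x)=\frac12e^{\ep x}\{1+O(\ep)\}$ for $x\le0$. So we may take $L$ to be Laplace with scale $1/\ep$, at a cost of $o(1)$ in size and power. Put $\mathbf v=\Cov(Z,\ip wZ)/\sigma^2$ and $t_0=\pi/2-1$.

\emph{A norm bound.} Rescale the index as $y=(j-\lambda)/\sqrt\lambda$. By the central limit theorem, with domination from Poisson moment bounds, the rescaled sequences $\mathbf v$ and $h/b-t_0\mathbf v$ converge in $L^1(dy)$. Their limits are positive multiples of
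\[
\E[(|\xi|-\E|\xi|)\one\{\xi>y\}]\quad\text{and}\quad\E[(\sqrt{2/\pi}\,\xi^2-|\xi|)\one\{\xi>y\}].
\]
Each integrand is even and centred, and changes sign once on $(0,\infty)$, from $-$ to $+$. So both limits have the sign of $y$, as does $w$. It follows that $\|\mathbf v\|=1+o(1)$ and $\|h-t_0b\mathbf v\|=(1-t_0)b+o(s)$. By the triangle inequality,
\begin{equation}\label{cone}
\|h-(b-\Delta)\mathbf v\|\le\Delta+o(s+\Delta)\qquad\text{whenever }\Delta\ge(1-t_0)b.
\end{equation}

\emph{A displacement bound.} Consider a density $\varrho(x)\propto e^{-x^2/2-U(x)}$, with $U$ $\kappa$-Lipschitz. Its mean $m$ lies in $[-\kappa,\kappa]$. Under exponential tilting, the quantile at $x$ moves with speed $\varrho(x)^{-1}\int_x^\infty(y-m)\varrho(y)\,dy$. Let $R(z)=\{1-\Phi(z)\}/\varphi(z)$, which is decreasing, while $zR(z)$ is increasing. For $x\ge m$ the speed is at least
\[
\int_0^\infty(x-m+y)e^{-(x+\kappa)y-y^2/2}\,dy=1-(\kappa+m)R(x+\kappa)\ge1-2\kappa R(2\kappa).
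\]
The case $x\le m$ is symmetric, and every tilt of $\varrho$ is a translate of a density of the same form. We use $\kappa=\ep\sigma$. Eventually $2\kappa\le0.61$, and $0.61R(0.61)<0.51<t_0$. So the speed always exceeds $1-t_0$.

\emph{The coupling.} Let $X=\ip wZ+b$, $Y=X+L$ and $Z^\perp=Z-\ip wZ\mathbf v$. Then $Z^\perp$ is independent of $(X,L)$. Given $Y$, the law of $X/\sigma$ is the tilt by $b/\sigma$ of its conditional law under $b=0$, and the latter has the form $\varrho$ above. Map the former law monotonically onto the latter, and call the image $X'/\sigma$. The displacement $\Delta=X-X'$ is at least $(1-t_0)b$, and it is $O_P(s)$.

Put $Z'=Z^\perp+X'\mathbf v$ and $L'=L+\Delta$. Then $Z+h-Z'=h-(b-\Delta)\mathbf v$, so \eqref{cone} gives
\[
g(Z+h)+L\le g(Z')+L'+o_P(s).
\]
Now $\ip w{Z'}+L'=Y$, and given $Y$ the pair $(Z',L')$ has the null conditional law. Its likelihood ratio with respect to $(Z,L)$ is therefore that of $Y$. This ratio is increasing in $Y$, since the density of $\sigma\xi+L$ is log-concave. The event $\{g(Z)+L>-o(s)\}$ has probability at most $\alpha+o(1)$. By the Neyman--Pearson lemma, \eqref{goal} is at most $\Pr[Y>t]+o(1)$, which agrees with \eqref{add}. \qed

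\subsection{Proof of Theorem \ref{main} iii)}

By monotonicity in $\rho$, we may assume that $a$ converges to a finite limit. Fix $\eta\in(0,\frac12)$.

For the lower bound, take $\mu=K/s$. By Theorem \ref{critical} ii) and \eqref{efflow}, for large $K$ there are $\mu$-GDP tests $\psi$ of size $\alpha+o(1)$ and least power at least $\Phi(a-z_\alpha)-\eta$. The test $\eta+(1-2\eta)\psi$ takes values in $[\eta,1-\eta]$. It differs by at most $\mu$ between neighbours, and $\mu\le c\eta$ eventually. As $T(u)-u\ge c\eta$ on $[\eta,1-\eta]$, this test is private. Let $\eta\to0$.

The upper bound does not use privacy, and the argument is classical. Let $\lambda'=(1+\eta)\lambda$ and $x=2(1+\eta)\rho$. Draw independent $\Poi(\theta_i)$ counts, where $\theta_i=\lambda'$ under the null hypothesis and $\theta_i=\lambda'(1\pm x)$, with independent fair signs, under the alternative. With probability tending to one the total is at least $n$, and under the alternative $\theta/\sum_i\theta_i\in H_1$. A random subsample of size $n$ is Multinomial with this parameter. So it suffices to bound the power in the Poisson problem.

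Let $H_r$ be the Charlier polynomials for $\Poi(\lambda')$. They are orthogonal with squared norms $r!\lambda'^r$, and $H_2(j)=(j-\lambda')^2-j$. The likelihood ratio of one cell is
\[
\ell=\sum_{r\text{ even}}x^rH_r/r!=1+x^2H_2/2+\ell'.
\]
Here $\ell'$ is centred and $k\,\E\ell'^2=O(k(\lambda x^2)^4)=O(1/k)$. The sum of the terms $x^2H_2/2$ over the cells has variance $a'^2$, where $a'=(1+\eta)^3a$. Its Lyapunov ratio is $O(\omega/s)$, because $\E|H_2|^3\le C\lambda^2\omega^2$. Hence $\sum_i(\ell_i-1)$ is asymptotically $N(0,a'^2)$, while $\sum_i(\ell_i-1)^2-a'^2$ and $\max_i|\ell_i-1|$ tend to zero in probability. The log-likelihood ratio is thus asymptotically $N(-a'^2/2,a'^2)$, and the power is at most $\Phi(a'-z_\alpha)+o(1)$. Let $\eta\to0$. \qed

\subsection{Proof of Proposition \ref{dense}}

Up to an affine term, the admissible functions are $u(j)=\frac12\sqrt\lambda\,\phi((j-\lambda)/\sqrt\lambda)$, with $\phi$ $1$-Lipschitz and $\phi(0)=0$. By the Arzel\`a--Ascoli theorem and the central limit theorem with convergence of moments, the ratio in \eqref{eff} converges, uniformly in $\phi$, to
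\[
\frac{\E[\phi(\xi)(\xi^2-1)]}{\{2(V_\phi+4/x)\}^{1/2}},\qquad V_\phi=\min_b\Var[\phi(\xi)-b\xi].
\]
Suppose that $\phi_*$ is even and $1$-Lipschitz, and that $\gamma>0$. Put $\zeta(y)=\gamma(y^2-1)-\phi_*(y)+\E\phi_*(\xi)$ and $S(y)=\E[\zeta(\xi)\one\{\xi>y\}]$. Suppose also that $\phi_*'S=|S|$ and $\int|S|=4/x$. For every $1$-Lipschitz $\phi$,
\[
\gamma\,\E[\phi(\xi)(\xi^2-1)]=\Cov(\phi,\phi_*)+\int\phi'S\le\sqrt{V_\phi V_{\phi_*}}+\frac4x\le\sqrt{(V_\phi+4/x)(V_{\phi_*}+4/x)}.
\]
Equality holds for $\phi_*$, and only if $\phi-\phi_*$ is affine. So $\phi_*$ is the maximizer, and $\cE^2\to\E[\phi_*(\xi)(\xi^2-1)]/(2\gamma)$.

Take first $\phi_*(y)=|y|$ and $\gamma\ge\sqrt{2/\pi}$. Then $\zeta(0)\le0$ and $\zeta$ changes sign once on $(0,\infty)$, so $S$ has the sign of $y$. Moreover
\[
\int|S|=\E[\phi_*\zeta]=\gamma\sqrt{2/\pi}-1+2/\pi.
\]
This equals $4/x$ for some permitted $\gamma$ exactly when $x\le x_0$, and the first formula follows.

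Next, for $t>0$, put $\gamma=M_1/(M_2+2tM_1)$. Let $\phi_*(y)=\gamma y^2$ for $|y|\le t$, and $\phi_*(y)=\gamma t^2+|y|-t$ otherwise. Then $1-2\gamma t=\gamma M_2/M_1>0$, so $\phi_*$ is $1$-Lipschitz. Also $\E\phi_*(\xi)=\gamma$. Thus $\zeta$ vanishes on $[-t,t]$, and $\zeta(t+y)=\gamma y(y-M_2/M_1)$ for $y>0$. Hence $S$ vanishes on $[-t,t]$ and has the sign of $y$ elsewhere, and
\[
\int|S|=2\gamma(M_3-M_2^2/M_1).
\]
Equating this to $4/x$ gives the stated expression for $x$. That expression is continuous in $t$, equals $x_0$ at $t=0$, and tends to infinity with $t$, so it takes every value above $x_0$. Finally, Gaussian integration by parts gives $\E[\phi_*(\xi)(\xi^2-1)]=2\gamma\{2\Phi(t)-1\}+2(1-2\gamma t)\varphi(t)$, and the second formula follows. \qed

\section{Proof of Theorem \ref{general}}\label{appB}

Write $\lambda_i=np_{0,i}$ in this appendix, and put $y=2n\rho/A$. Note that $D(0)=D'(0)=0$ and $D''=2\varphi$.

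\emph{Reduction to means.} A nonconstant private test is $F\circ g$, where $g$ is $\frac12$-Lipschitz in the $\ell^1$ distance between tables. Extend $g$ to tables of all sizes with the same constant. Let $\bar g(\theta)$ be its mean under independent $\Poi(\theta_i)$ counts. Then $\bar g$ is also $\frac12$-Lipschitz in $\ell^1$. Coupling the sample sizes gives $|\E_pg-\bar g(np)|\le\sqrt n$, and the Efron--Stein inequality gives $\Var_p\,g\le n$. Since $c\sqrt n\to0$, we have $\E_pF(g)=F(\bar g(np))+o(1)$ uniformly. By \eqref{F}, it suffices to show that
\[
\sup_g\inf_{p\in H_1}\{\bar g(np)-\bar g(np_0)\}=W_0\{1+o(1)\}+O(\sqrt n).
\]

\emph{Lower bound.} Let $\kappa_i$ be the derivative of $\theta\mapsto\E|\Poi(\theta)-\lambda_i|$ at $\theta=\lambda_i$. Then $\kappa=\max_i|\kappa_i|\to0$. Take
\[
g=\frac1{2(1+\kappa)}\sum_i(|N_i-\lambda_i|-\kappa_iN_i),
\]
which is $\frac12$-Lipschitz. Define
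\[
B_i(t)=\lambda_i^{-1/2}\big\{\E|\Poi(\lambda_i+t\sqrt{\lambda_i})-\lambda_i|-\E|\Poi(\lambda_i)-\lambda_i|\big\}-\kappa_it.
\]
Each $B_i$ is convex, with $B_i(0)=B_i'(0)=0$. By the local limit theorem, $B_i''\to2\varphi$ on compact sets, uniformly in $i$. Let $D_K$ agree with $D$ on $[-K,K]$ and follow its tangents outside. Then $B_i\ge\{1-o(1)\}D_K$.

For $p\in H_1$, write $np_i=\lambda_i+t_i\sqrt{\lambda_i}$, so that $\sum_i\sqrt{\lambda_i}|t_i|\ge Ay$. Jensen's inequality gives
\[
\bar g(np)-\bar g(np_0)=\frac1{2(1+\kappa)}\sum_i\sqrt{\lambda_i}\,B_i(t_i)\ge\{1-o(1)\}\frac A2D_K(y).
\]
Since $D_K\ge D'(K)D$ and $D'(K)\to1$, the lower bound follows on letting $K\to\infty$.

\emph{Upper bound.} Some $p\in H_1$ is at total variation distance exactly $\rho$ from $p_0$. So the infimum is at most $n\rho=Ay/2\le W_0+A/2$. This settles the cases $y\to\infty$ and $A=O(\sqrt n)$. Assume now that $y$ is bounded and that $A/\sqrt n\to\infty$.

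Fix $\eta>0$ and let $y'=(1+\eta)y$. Draw $\theta_i=\lambda_i\pm y'\sqrt{\lambda_i}$ with independent fair signs, and put $p=\theta/\sum_i\theta_i$. Then $\|np-\theta\|_1=O_P(y\sqrt n)$, so $p\in H_1$ with probability tending to one. The Efron--Stein inequality over the signs gives $\bar g(np)=\E\bar g(\theta)+O_P(\sqrt n)$.

Coupling the cells one at a time gives $\E\bar g(\theta)-\bar g(np_0)\le\frac12\sum_iw_i$. Here $w_i$ is the earth mover's distance between $\Poi(\lambda_i)$ and the mixture of the two laws $\Poi(\lambda_i\pm y'\sqrt{\lambda_i})$. By \eqref{cross}, Taylor's formula and the local limit theorem, uniformly in $i$,
\begin{align*}
w_i&=\lambda_i\max_l\int(y'-|t|)_+P_l(\lambda_i+t\sqrt{\lambda_i})\,dt\\
&=\sqrt{\lambda_i}\Big\{\max_z\int(y'-|t|)_+\varphi(z-t)\,dt+o(y'^2)\Big\}.
\end{align*}
The last maximum is attained at $z=0$, and it equals $D(y')\asymp y'^2$. Finally, $D(y')\le(1+\eta)^2D(y)$, because $D''$ decreases on $[0,\infty)$. So the infimum is at most $\{(1+\eta)^2+o(1)\}W_0+O(\sqrt n)$. Letting $\eta\to0$ completes the proof. \qed

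\end{document}
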